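\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref,amssymb,amsfonts,amsthm,mathtools,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Question}{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\eg}{\mathsf{EG}}
\newcommand{\bso}{\mathsf{B}\Sigma^0_1}
\newcommand{\bst}{\mathsf{B}\Sigma^0_2}
\newcommand{\iso}{\mathsf{I}\Sigma^0_1}
\newcommand{\ist}{\mathsf{I}\Sigma^0_2}
\newcommand{\cst}{\mathsf{C}\Sigma^0_2}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\gs}{\mathit{gs}}
\newcommand{\imp}{\rightarrow}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Mc}{\mathcal{M}}
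\newcommand{\Kc}{\mathcal{K}}

\title{Brown's lemma, color by color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frittaion proved that Brown's lemma is equivalent to $\ist$ over $\rca^*$. We show that this holds for each number of colors separately: Brown's lemma for $r$ colors is equivalent to $\Sigma^0_2$-induction up to $r$, in $\Nb$ and in every infinite group. The finite version for $r$ colors is equivalent to $\Sigma^0_1$-induction up to $r$. We also determine the growth rate of Brown's numbers. For $f(d)=md$ they are $2^{mr-O(\sqrt r)}$, which matches the exponent in Ardal's upper bound, and for $f(d)=2^d$ they lie between the towers of heights $r+1$ and $r+2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper measures how much induction Brown's lemma needs as a function of the number of colors, and how fast the Ramsey numbers of its finite version grow.

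\begin{Definition}
The \emph{gap size} $\gs(H)$ of a finite set $H$ of integers is the maximum distance between consecutive elements of $H$, with $\gs(H)=1$ when $|H|\leq1$. A set $X\subseteq\Nb$ is \emph{piecewise $d$-syndetic} if it has arbitrarily large finite subsets of gap size at most $d$, and \emph{piecewise syndetic} if this holds for some $d$.
\end{Definition}

\begin{Theorem}[Brown's lemma \cite{Bro71}]
For every $C\colon\Nb\to r$, some color class of $C$ is piecewise syndetic.
\end{Theorem}

The main theorem of Frittaion \cite{Fri17} says that over $\rca^*$ the following are equivalent: $\ist$, Brown's lemma, the partition regularity of piecewise syndetic sets, and a weak form of Brown's lemma in which the color may depend on the finite set. Angl\`es d'Auriac, Liu, Mignoty and Patey \cite[Lemma 2.9]{ALMP} later proved partition regularity for free monoids in $\rca+\ist$.

Frittaion's reversal spends $2^a$ colors on $a$ instances of collection. We show that $a+1$ colors are enough, by letting each instance forbid one color at each point. As a result, the four statements are equivalent \emph{for each $r$ separately}, where induction is taken up to $r$. Moreover, $\Nb$ can be replaced by any infinite group, or by any semigroup with a thick image in one (Theorem \ref{main}). The exponential saving matters: there is a model of $\rca$ in which Brown's lemma holds for $a$ colors and fails for $2^a$ colors (Proposition \ref{model}). \smallskip

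We next turn to the finite version.

\begin{Theorem}[Brown's lemma, finite]
Given $f\colon\Nb\to\Nb$ and $r\geq1$, there is $n$ such that each $C\colon n\to r$ admits a homogeneous set $H$ with $|H|>f(\gs(H))$.
\end{Theorem}

By \cite{Fri17}, this is provable in $\rca$ and unprovable in $\rca^*$. We find its exact strength: over $\rca^*$ it is equivalent to $\iso$, again color by color (Theorem \ref{finite}).

The least $n$ in the theorem is \emph{Brown's number} $B_f(r)$. Put $2_0=1$ and $2_{k+1}=2^{2_k}$. For $f(d)=2^d$, the lower bound in \cite{Fri17} is $2_{\log_2r}$. Theorem \ref{tower} gives
\[ 2_{r+1}<B_f(r)<2_{r+2}\qquad(r\geq2). \]
The linear case $f(d)=md$, with $m$ a positive integer, is harder. Ardal \cite{Ard10} proved that $B_f(r)\leq r(2^{mr}-mr)+1$. The best lower bound we know of, from the same paper, is only quasi-polynomial in $r$. Theorem \ref{linear} gives
\[ B_f(r)\geq 2^{mr-c_m\sqrt r},\qquad\text{and hence}\qquad \lim_{r\to\infty}B_f(r)^{1/r}=2^m. \]
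We do not determine $B_f(r)$ up to a constant factor. \smallskip

Finally, \cite[Section 3]{Fri17} asks for the strength of the statement that a piecewise syndetic set has arbitrarily large subsets of one and the same gap size. We place it strictly between $\rca$ and $\rca+\bst$ (Theorem \ref{exactgap}).

\section{Preliminaries}

For background see \cite{Sim09} and \cite{HP93}. The system $\rca^*$ of \cite{SS86} has exponentiation, $\Sigma^0_0$-induction and $\Delta^0_1$-comprehension. It proves $\bso$, and it allows course-of-values recursion whenever a bound on the values is given in advance. Finite sets are always coded. Over $\rca$, the infinite pigeonhole principle $\rt^1_{<\infty}$ is equivalent to $\bst$ \cite{Hir87}.

For $n=1,2$, let $\mathsf{I}\Sigma^0_n(r)$ say that
\[ \varphi(0)\wedge(\forall k<r)(\varphi(k)\imp\varphi(k+1))\imp\varphi(r) \]
for all $\Sigma^0_n$-formulas $\varphi$ with parameters. The bounded matrix of $\varphi$ can be replaced by a set parameter, so this is a single $\Pi^1_1$-formula in the variable $r$. The scheme $\mathsf{I}\Sigma^0_n$ is $\forall r\,\mathsf{I}\Sigma^0_n(r)$.

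A \emph{semigroup} is a nonempty subset of $\Nb$ with an associative operation. An \emph{infinite group} is understood to have domain $\Nb$, which over $\rca$ is no restriction. The following notions are standard \cite{HS12}.

\begin{Definition}
Let $S$ be a semigroup. For $X\subseteq S$ and finite $F\subseteq S$, put $F^{-1}X=\{y\in S\colon Fy\cap X\neq\emptyset\}$. The set $X$ is
\begin{itemize}
\item \emph{syndetic} if $F^{-1}X=S$ for some finite $F$;
\item \emph{thick} if for every finite $E\subseteq S$ there is $x\in S$ with $Ex\subseteq X$;
\item \emph{piecewise syndetic} if $F^{-1}X$ is thick for some finite $F$.
\end{itemize}
\end{Definition}

Being syndetic is a $\Sigma^0_2$-property, and it fails exactly when the complement is thick. In $(\Nb,+)$, a set $X$ is piecewise $d$-syndetic iff $\{0,\dots,d-1\}^{-1}X$ contains arbitrarily long intervals. So the two definitions of piecewise syndetic agree.

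\begin{Definition}
A semigroup $S$ is \emph{ample} if it has a homomorphism $\pi$ into an infinite group $G$ with thick image. That is, for every finite $E\subseteq G$ there are $y\in G$ and a finite $E'\subseteq S$ with $Ey\subseteq\pi(E')$.
\end{Definition}

Infinite groups are ample. So are $(\Nb^k,+)$ for $k\geq1$ and the free monoid on a nonempty alphabet: map them to $\Zb$ by the first coordinate and by the length, respectively.

\section{Piecewise syndetic sets}

Let $\eg$ (for \emph{exact gap}) be the following statement: for every piecewise syndetic $X\subseteq\Nb$ there is $e$ such that $\gs(H)=e$ for arbitrarily large finite $H\subseteq X$. It is provable in $\rca+\bst$ \cite[Section 3]{Fri17}.

The cardinality scheme $\cst$ says that there is no $\Sigma^0_2$-definable injection of $\Nb$ into a number. It is not provable in $\rca$ \cite{SS95}. We also need the following result.

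\begin{Theorem}[Wang {\cite[Theorem 5.1]{Wan25}}]\label{wang}
There is a model of $\mathsf{I}\Sigma_1+\neg\mathsf{B}\Sigma_2$ in which for all $k,x$ there is $y$ such that every $\Sigma_2$-definable $k$-coloring of the pairs from $y$ has a coded homogeneous set of size $x$.
\end{Theorem}

\begin{Theorem}\label{exactgap}
Over $\rca$, $\eg$ implies $\cst$ and does not imply $\bst$. Hence $\rca+\eg$ lies strictly between $\rca$ and $\rca+\bst$.
\end{Theorem}
\begin{proof}
Work in $\rca$. Suppose that $h\colon\Nb\to a$ is injective and that $h(e)=v$ iff $\exists y\forall z\,\theta(e,v,y,z)$, with $\theta$ bounded. For each $v<a$, find the least pair $\langle e,y\rangle\leq s$, if there is one, with $(\forall z<s)\theta(e,v,y,z)$, and put $e$ into $E_s$. Then $|E_s|\leq a$. Given $e$, there is a least pair $\langle e',y\rangle$ with $\forall z\,\theta(e',h(e),y,z)$, and $e'=e$ by injectivity. By $\bso$, all smaller pairs are refuted by some stage. So $e\in E_s$ for all large $s$.

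Divide $\Nb$ into consecutive blocks of length $2a+1$. Form $A_s$ by choosing one point from each of the first $s$ blocks in turn, so that no two points differ by an element of $E_s$. This is possible: a translate of a block meets at most two blocks, so each $e\in E_s$ excludes at most two candidates. Note that $\gs(A_s)\leq4a+1$. Let $X$ consist of translates of $A_1,A_2,\dots$ in this order, with the translate of $A_s$ at distance more than $s$ from the previous one. Then $X$ is piecewise syndetic.

Given $e>0$, take $s_0>e$ such that $e\in E_s$ for all $s\geq s_0$. A set $H\subseteq X$ with $|H|\geq2$ and $\gs(H)=e$ cannot meet the translate of $A_s$ for any $s\geq s_0$. Indeed, it would be contained in that translate, where the difference $e$ does not occur. So such sets have bounded size, and $\eg$ fails.

For the second part, let $\Mc$ be the model of Theorem \ref{wang}. With its $\Delta_1$-definable sets it is a model of $\rca+\neg\bst$, and we verify $\eg$ in it. Fix $c\colon\Nb\to k$ with all color classes bounded. Call $t$ \emph{final} if $c(s)\neq c(t)$ for all $s>t$. The final numbers are unbounded and have distinct colors.

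Suppose that $X$ is piecewise $d$-syndetic and refutes $\eg$. Let $H_n$ be the least $n$-element subset of $X$ with $\gs(H_n)\leq d$, and let $e\geq d$. If two points of $H_n$ differ by $e$, then deleting the points between them leaves a set of gap size $e$ with at least $n-e$ elements. Hence $e\notin H_n-H_n$ for all large $n$. Let $\tau(e)$ be the least final $t$ such that $e\notin H_n-H_n$ for all $n\geq t$. The condition on $t$ is $\Pi_1$, so $\tau(e)$ exists and $\tau$ is $\Sigma_2$-definable.

Take $y$ as in Theorem \ref{wang} for $k$ and $x=d+1$, and color each pair $u<v<y$ by $c(\tau(d(v-u)))$. On the pairs from a homogeneous set $U$ of size $d+1$, the number $\tau(d(v-u))$ has a constant value $t$. Let $n>\max(t,dy)$. For every $u\in U$ there is $o(u)<d$ with $\min H_n+du+o(u)\in H_n$. Some $u<v$ in $U$ have $o(u)=o(v)$. Then $d(v-u)\in H_n-H_n$, which contradicts $n\geq t$.
\end{proof}

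\section{Brown's lemma}

We begin with the forward direction. The idea of applying $\Sigma^0_2$-induction to the syndeticity of unions of color classes is credited to Kreuzer in \cite{Fri17}, and it is also used in \cite{ALMP}. We follow a single chain of unions instead of considering all $2^r$ of them.

\begin{Lemma}[$\rca^*$]\label{forward}
Assume $\ist(r)$. In any semigroup $S$, if $X_0\cup\dots\cup X_{r-1}$ is piecewise syndetic, then so is some $X_k$.
\end{Lemma}
\begin{proof}
Choose $F$ such that $T=F^{-1}\bigcup_{i<r}X_i$ is thick. For $k\leq r$ let
\[ Y_k=(S\setminus T)\cup F^{-1}\bigcup_{k\leq i<r}X_i. \]
Then $Y_0=S$ is syndetic and $Y_r=S\setminus T$ is not. By $\ist(r)$ there is $k<r$ such that $Y_k$ is syndetic and $Y_{k+1}$ is not. Say $K^{-1}Y_k=S$. Given a finite $E$, choose $x$ such that $KEx$ is disjoint from $Y_{k+1}$. For each $e\in E$, some $g\in K$ satisfies $gex\in Y_k\setminus Y_{k+1}\subseteq F^{-1}X_k$. Thus $Ex\subseteq(FK)^{-1}X_k$.
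\end{proof}

Here is our main theorem. For $S=(\Nb,+)$, item $(4)$ is the weak Brown's lemma of \cite{Fri17} for $r$ colors, and quantifying each item over $r$ recovers the main theorem of that paper.

\begin{Theorem}\label{main}
$\rca^*$ proves that for every ample semigroup $S$ and every $r\geq1$ the following are equivalent:
\begin{enumerate}[$(1)$]
\item $\ist(r)$;
\item if a piecewise syndetic subset of $S$ is partitioned into $r$ sets, then one of them is piecewise syndetic;
\item every $C\colon S\to r$ has a piecewise syndetic color class;
\item for every $C\colon S\to r$ there is a finite $F\subseteq S$ such that for every finite $E\subseteq S$ there are $x\in S$ and $i<r$ with $Ex\subseteq F^{-1}C^{-1}(i)$;
\item for every $\Pi^0_1$-formula $\psi$ there is $d$ such that
\[ (\forall k<r-1)\big(\exists y\,\psi(k,y)\imp(\exists y<d)\psi(k,y)\big). \]
\end{enumerate}
\end{Theorem}

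The reversal rests on the next lemma. To see the idea, take $r-1$ numbers $y_k>0$ and give $x\in\Zb$ a color $i<r$ different from all the residues $\floor{x/y_k}\bmod r$. For each $k$, every color is then periodically absent from intervals of length $y_k$. In a general group we replace these intervals by a greedy packing. The packing must also cope with approximations to the $y_k$, which need not converge without $\iso$.

We write $[y]$ for $\{0,\dots,y-1\}$, regarded as a subset of the group.

\begin{Lemma}[$\rca^*$]\label{diagonalization}
Let $G$ be an infinite group, let $r\geq1$, and let $f_k\colon\Nb\to\Nb$, for $k<r-1$, be a sequence of nondecreasing functions. There is $C\colon G\to r$ with the following property. If some $f_k$ is bounded and takes a value $\geq d$, where $d\geq1$, then there is a finite $E\subseteq G$ such that
\[ Ex\not\subseteq[d]^{-1}C^{-1}(i)\quad\text{for all }x\in G\text{ and }i<r. \]
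\end{Lemma}
\begin{proof}
For each $y$, successively choose least elements $t_{y,0},\dots,t_{y,r-1}$ such that the sets $[y]t_{y,i}$ are pairwise disjoint. Each earlier choice excludes at most $y^2$ elements, so $t_{y,i}\leq y^2r$ and the recursion is bounded. Let $P_y=\bigcup_{i<r}[y]t_{y,i}$.

Fix $k$, and write $f=f_k$ and $Q_z=P_{f(z)}z$. Define a set $Z$ by recursion: $z\in Z$ iff $Q_z$ is disjoint from $[f(z)]$ and from every $Q_{z'}$ with $z'\in Z$ and $z'<z$. Define $D_k\colon G\to r$ by
\[ D_k(g)=i\quad\text{if }g\in[f(z)]\,t_{f(z),i}\,z\text{ for some }z\in Z, \]
and $D_k(g)=0$ if $g$ lies in none of these sets. The sets are pairwise disjoint, so the definition is unambiguous. If $g\in Q_z$ with $z\in Z$, then $f(z)\leq g$, so $z$ belongs to the finite set $\bigcup_{y\leq g}P_y^{-1}g$. Hence $D_k$ exists by $\Delta^0_1$-comprehension, uniformly in $k$.

Let $C(g)$ be the least $i<r$ that differs from the $r-1$ values $D_k(g)$.

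Now suppose that $f=f_k$ is bounded by $b$ and that $f(s)\geq d$ for all $s\geq s_0$. Put
\[ P=\bigcup_{y\leq b}P_y,\qquad T=\{t_{y,i}\colon y\leq b,\ i<r\},\qquad W=[s_0]\cup P^{-1}[b]\cup P^{-1}P[s_0]. \]
Let $x\notin W$. Then $Q_x$ is nonempty and disjoint from $[f(x)]$, so it meets $Q_z$ for some $z\in Z$, possibly $z=x$. It follows that $z\in P^{-1}Px$ and $x\in P^{-1}Pz$. The latter gives $z\geq s_0$, so $f(z)\geq d$. Thus for each $i<r$ the function $D_k$ is constantly $i$ on $[d]\,t_{f(z),i}\,z$, and $t_{f(z),i}\,z\in TP^{-1}Px$.

Let $E_0$ be a finite set with more elements than $W$, and put $E=TP^{-1}PE_0$. For any $x\in G$, some element of $E_0x$ lies outside $W$. So for each $i<r$ there is $e\in E$ such that $D_k$ is constantly $i$ on $[d]ex$. Then $C$ omits $i$ on $[d]ex$, which means that $ex\notin[d]^{-1}C^{-1}(i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{forward} gives $(1)\imp(2)$, and $(2)\imp(3)\imp(4)$ is immediate.

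$(4)\imp(5)$. Write $\psi(k,y)$ as $\forall z\,\theta(k,y,z)$ with $\theta$ bounded. As in \cite{Fri17}, let $f_k(s)$ be the least $y\leq s$ with $(\forall z<s)\theta(k,y,z)$, and let $f_k(s)=s$ if there is none. Each $f_k$ is nondecreasing. Let $\pi\colon S\to G$ witness that $S$ is ample, and let $C\colon G\to r$ be given by Lemma \ref{diagonalization}. Apply $(4)$ to $C\circ\pi$ to get $F$, and choose $d\geq1$ with $\pi(F)\subseteq[d]$.

Suppose that for some $k<r-1$ the formula $\psi(k,y)$ has a witness, but none below $d$. Any witness bounds $f_k$. By $\bso$, all $y<d$ are refuted by some stage, so $f_k$ takes a value $\geq d$. Let $E$ be the set given by the lemma. Choose $g\in G$ and a finite $E'\subseteq S$ with $Eg\subseteq\pi(E')$. By the choice of $F$, there are $x$ and $i$ with $E'x\subseteq F^{-1}(C\circ\pi)^{-1}(i)$. Applying $\pi$ gives $Eg\pi(x)\subseteq[d]^{-1}C^{-1}(i)$, a contradiction.

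$(5)\imp(1)$. Let $\varphi(k)$ be $\exists y\forall z\,\theta(k,y,z)$. There are $r-1$ numbers $k$ with $0<k<r$. By $(5)$ and $\bso$, there is $d$ such that for these $k$
\[ \varphi(k)\leftrightarrow\forall s\,(\exists y<d)(\forall z<s)\theta(k,y,z). \]
A second application of $(5)$ bounds the least counterexamples $s$. So $\varphi$ agrees with a bounded formula for $0<k<r$, and $\Sigma^0_0$-induction yields the required instance of induction.
\end{proof}

\begin{Corollary}
Over $\rca^*$, Brown's lemma for any one infinite group, or for any one free monoid on a nonempty alphabet, is equivalent to $\ist$.
\end{Corollary}

Some hypothesis on $S$ is needed. In $(\Nb,\max)$ the piecewise syndetic sets are the infinite sets, so Brown's lemma for this semigroup is just $\rt^1_{<\infty}$.

The standard method of definable elements shows that $a$ colors and $2^a$ colors can differ in strength.

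\begin{Proposition}\label{model}
There is a model of $\rca$ with an element $a$ such that Brown's lemma holds for $a$ colors and fails for $2^a$ colors.
\end{Proposition}
\begin{proof}
Let $a$ be a nonstandard element of a model $\Mc$ of Peano arithmetic. Let $I$ be the cut of elements below some standard power of $a$. Let $\Kc$ consist of the elements that are $\Sigma_2$-definable in $\Mc$ from parameters in $I$. Then $\Kc$ is a $\Sigma_2$-elementary substructure of $\Mc$ and satisfies $\mathsf{I}\Sigma_1$ \cite[Chapter 10]{Kay91}. With its $\Delta_1$-definable sets it is a model of $\rca$. It contains all elements of $\Mc$ up to $a$, so it inherits $\ist(a)$ from $\Mc$.

Let $\psi(\langle e,p\rangle,\langle x,w\rangle)$ be a $\Pi_1$-formula saying that the $\Pi_1$-formula with code $e$ holds of $x,w,p$. Since $I$ is closed under pairing, each $b\in\Kc$ is the unique $x$ with $\exists w\,\psi(k,\langle x,w\rangle)$ for some $k\in I$. For this $k$, the formula $\psi(k,y)$ has a witness in $\Kc$, and all its witnesses are $\geq b$. As $I$ lies below $2^a-1$, item $(5)$ of Theorem \ref{main} fails in $\Kc$ for $r=2^a$.
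\end{proof}

\section{Finite Brown's lemma}

Forbidding one color per instance also gives a reversal for the finite version.

\begin{Theorem}\label{finite}
$\rca^*$ proves that for every $r\geq1$ the following are equivalent:
\begin{enumerate}[$(1)$]
\item $\iso(r)$;
\item for every $f\colon\Nb\to\Nb$ there is $n$ such that each $C\colon n\to r$ admits a homogeneous set $H$ with $|H|>f(\gs(H))$.
\end{enumerate}
In particular, the finite version of Brown's lemma is equivalent to $\iso$ over $\rca^*$.
\end{Theorem}
\begin{proof}
$(1)\imp(2)$. This is the usual argument \cite{LR04,Fri17}. Replacing $f(d)$ by $\max_{e\leq d}f(e)$, we may assume that $f$ is nondecreasing. The statement that some $n\geq1$ works for $j$ colors is $\Sigma^0_1$, and it holds vacuously for $j=0$. If $n$ works for $j$ colors, then $(j+1)f(n)+1$ works for $j+1$ colors. Indeed, some color class has more than $f(n)$ elements. Either its gap size is at most $n$ and we are done, or there are $n$ consecutive numbers that use only the other $j$ colors.

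$(2)\imp(1)$. Suppose that $\iso(r)$ fails for $\varphi(k)\equiv\exists y\,\theta(k,y)$. Let $Y$ be the set of $y>0$ that are the least witness of $\varphi(k)$ for some $k$ with $0<k<r$. Every finite subset of $Y$ has at most $r-1$ elements. On the other hand $Y$ is unbounded, since otherwise $\varphi$ would agree with a bounded formula for $0<k<r$.

Let $C(x)$ be the least $i<r$ such that
\[ i\not\equiv\floor{x/y}\pmod r\quad\text{for all }y\in Y\text{ with }y\leq x. \]
Let $h(d)$ be the least element of $Y$ that is $\geq d$, and let $f(d)=r\,h(d)$. These functions exist by $\Delta^0_1$-comprehension.

Let $H$ be a finite homogeneous set of color $i$, and put $y=h(\gs(H))$. Then $H$ misses every interval $[jy,(j+1)y)$ with $j\geq1$ and $j\equiv i\pmod r$. Since $\gs(H)\leq y$, it cannot have elements on both sides of such an interval. Hence $|H|\leq ry=f(\gs(H))$. So the restrictions of $C$ refute $(2)$.
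\end{proof}

\section{Brown's numbers}

In this section we work in ordinary mathematics. Intervals are intervals of integers, and $f$ is nondecreasing with $f(1)\geq1$. Our lower bounds come from colorings whose color classes are parts of translates of a single set.

\begin{Definition}
A finite set $X\subseteq\Zb$ is \emph{thin} if $|H|\leq f(\gs(H))$ for all $H\subseteq X$. A \emph{$(q,N)$-tile} is a thin set $A\subseteq[0,qN)$ with exactly one element in each residue class modulo $N$.
\end{Definition}

Subsets and translates of thin sets are thin.

\begin{Lemma}\label{tile}
If there is a $(q,N)$-tile, then $B_f(r)>N$ for all $r\geq q$.
\end{Lemma}
\begin{proof}
Let $A$ be the tile, and color $x\in[0,N)$ by the unique $j<q$ with $x+jN\in A$. Every color class is thin.
\end{proof}

\begin{Theorem}\label{tower}
Let $f(d)=2^d$. Then $2_{r+1}<B_f(r)<2_{r+2}$ for all $r\geq2$.
\end{Theorem}
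\begin{proof}
We construct a $(q,N)$-tile with $N\geq2_{q+1}$ for each $q\geq2$. The set
\[ \{0,1,4,5,8,9,12,13\}\cup\{18,19,22,23,26,27,30,31\} \]
is a $(2,16)$-tile, since its subsets of gap size at most $2$ have at most $2$ elements, and those of gap size $3$ have at most $8$.

Given a $(q,N)$-tile $A$ with $N\geq2_{q+1}$, let $K$ be the largest integer with $K\equiv1\pmod{q+1}$ and $KN\leq2^{N+1}$. Put
\[ A'=\bigcup_{j<K}\big(A+j(q+1)N\big)\subseteq[0,(q+1)KN). \]
As $K$ is coprime to $q+1$, the set $A'$ is a complete residue system modulo $KN$. A subset that meets two copies of $A$ has gap size at least $N+1$ and at most $KN\leq f(N+1)$ elements. So $A'$ is a $(q+1,KN)$-tile. Moreover,
\[ KN>2^{N+1}-(q+1)N\geq2^{N+1}-N^2\geq2^N\geq2_{q+2}. \]
Lemma \ref{tile} now gives the lower bound.

For the upper bound we show by induction that $2B_f(r)\leq2_{r+2}$. We have $B_f(1)=3$. If $n=B_f(r)$, then $n\geq r+2$, and the proof of Theorem \ref{finite} gives
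\[ 2B_f(r+1)\leq(2r+2)2^n+2\leq2^{2n}\leq2_{r+3}.\qedhere \]
\end{proof}

From now on $f(d)=md$, where $m$ is a fixed positive integer. The upper bound in the next theorem is Ardal's \cite{Ard10}.

\begin{Theorem}\label{linear}
There is a constant $c_m$ such that for all $r\geq1$
\[ 2^{mr-c_m\sqrt r}\leq B_f(r)\leq r(2^{mr}-mr)+1. \]
\end{Theorem}

To reach the exponent $mr$, each new color must multiply $N$ by almost $2^m$, so the gaps between copies of a tile must be almost as short as thinness allows. Translating whole copies by multiples of $N$ does not give enough control over these gaps. We will therefore cut the copies near their ends and reassemble the pieces. The first lemma specifies the gaps we need.

\begin{Lemma}\label{glue}
Let $b,M\geq1$ and $2^{b-1}<L\leq2^b$. There are integers $\delta_1,\dots,\delta_{L-1}\geq0$ with
\[ \delta_1+\dots+\delta_{L-1}\leq\frac Mm\big(bL-(2^b-L)\big) \]
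and the following property. Let $J_0<\dots<J_{L-1}$ be intervals with at least $\delta_j$ integers strictly between $J_{j-1}$ and $J_j$. If each $X_j\subseteq J_j$ is thin and $|X_j|\leq M$, then $\bigcup_jX_j$ is thin.
\end{Lemma}
\begin{proof}
Take the complete binary tree of depth $b-1$ and split $L-2^{b-1}$ of its leaves. The resulting tree has $L$ leaves, of which $2^b-L$ have depth $b-1$ and the rest have depth $b$. Number them $0,\dots,L-1$ from left to right. Each internal node is the lowest common ancestor $v_j$ of the leaves $j-1$ and $j$ for exactly one $j$. Let $\ell_j$ be the number of leaves below $v_j$, and put $\delta_j=\floor{M\ell_j/m}$. The sum of the $\ell_j$ is the sum of the depths of the leaves, which is $bL-(2^b-L)$.

Suppose that $H\subseteq\bigcup_jX_j$ meets at least two of the sets, and let $v_j$ be the lowest common ancestor of the corresponding leaves. Then $|H|\leq M\ell_j$ and $\gs(H)\geq\delta_j+1>M\ell_j/m$.
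\end{proof}

\begin{Definition}
A $(q,N)$-tile $A$ has \emph{margin} $(w,e)$ if
\begin{enumerate}[(i)]
\item $|A\cap[0,w)|\leq e$;
\item $A\cup P$ is thin for every thin set $P\subseteq[qN,\infty)$ with $|P|\leq e$.
\end{enumerate}
\end{Definition}

A margin allows a short initial part of one copy of $A$ to be attached to the end of another copy.

\begin{Lemma}\label{step}
Let $A$ be a $(q,N)$-tile with margin $(w,e)$, and put $M=N+e$. Let $K,b,p$ be positive integers such that $K$ is odd, $K<q$, $KN\leq w$, $2^{b-1}<K+1\leq2^b$, and
\[ \tag{$*$} M\big(b(K+1)-(2^b-K-1)\big)\leq mpKN. \]
Then there is a $(q+p,KN)$-tile with margin $((q-K)N,M)$.
\end{Lemma}
\begin{proof}
Put $N'=KN$. Let $\delta_1,\dots,\delta_K$ be given by Lemma \ref{glue} for $L=K+1$. By $(*)$ their sum is at most $pN'$.

\emph{Cutting.} Let $(y_t)_{t\in\Zb}$ be a sequence in $[0,N')$ with period $K$, to be chosen below. Put $z_t=tN+y_t$ and $I_t=[z_t,z_{t+q})$, and let
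\[ X_t=\big((A\cap[y_t,\infty))+tN\big)\cup\big((A\cap[0,y_{t+q}))+(t+q)N\big). \]
Since $y_t<N'<qN$, we have $X_t\subseteq I_t$ and $|I_t|>(q-K)N$. Since $N'\leq w$, the margin ensures that $X_t$ is thin and $|X_t|\leq M$. Also $z_{t+K}=z_t+N'$ and $X_{t+K}=X_t+N'$.

Let $t$ range over a complete residue system modulo $K$. Then the lengths $|I_t|$ add up to $qN'$, and the sets $X_t$ together contain each residue modulo $N'$ exactly once. For the latter, note that each residue modulo $N'$ is $a+tN$ for a unique $a\in A$ and a unique $t$ modulo $K$. It occurs in $X_t$ if $a\geq y_t$, and in $X_{t-q}$ otherwise.

\emph{Choosing the cuts.} Every prime factor of $K$ is at least $3$. By the Chinese remainder theorem, there is $h$ such that both $h$ and $h-q$ are coprime to $K$. The residue of $z_t$ modulo $N'$ depends only on $t$ modulo $K$, and the choice of $y_t$ lets us prescribe it freely. We require
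\[ \tag{$**$} z_{jh}\equiv z_{(j-1)h+q}+\delta_j\pmod{N'}\qquad(1\leq j<K). \]
The $j$-th congruence links the class $u=(j-1)h+q$ in $\Zb/K\Zb$ to the class $u+(h-q)$. These $K-1$ classes $u$ are distinct, because $h$ is a unit. The map $u\mapsto u+(h-q)$ is a single $K$-cycle, because $h-q$ is a unit. So the links form a path, and we can solve $(**)$ one congruence at a time along it.

\emph{Reassembling.} Let $t_0=0$. By $(**)$ and $z_{t+K}=z_t+N'$, we can successively choose integers $t_j\equiv jh\pmod K$, for $1\leq j<K$, such that
\[ z_{t_j}=z_{t_{j-1}+q}+\delta_j. \]
Then $I_{t_0}<\dots<I_{t_{K-1}}$, with exactly $\delta_j$ integers between $I_{t_{j-1}}$ and $I_{t_j}$. The $t_j$ form a complete residue system modulo $K$. Hence
\[ A'=\Big(\bigcup_{j<K}X_{t_j}\Big)-z_0 \]
is a complete residue system modulo $N'$. After this translation the intervals lie in
\[ [0,\ qN'+\delta_1+\dots+\delta_{K-1})\subseteq[0,\ (q+p)N'-\delta_K). \]
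By Lemma \ref{glue}, $A'\cup P$ is thin for every thin $P\subseteq[(q+p)N',\infty)$ with $|P|\leq M$. In particular $A'$ is thin. Finally, $A'\cap[0,(q-K)N)\subseteq X_{t_0}-z_0$, and this set has at most $M$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
For large $q$, let $p=p(q)$ be the greatest integer with $4^{mp}\leq q/2$, and put
\[ b=b(q)=mp,\qquad \lambda=2^{m+3}b,\qquad K=K(q)=2^b-\lambda-1. \]
Fix $q_0$ such that $p\geq1$ and $\lambda+1\leq2^{b-1}$ for all $q\geq q_0$. For such $q$, the number $K$ is odd, $2^{b-1}\leq K<2^b<q$, and $b\geq m+2$.

Call the pair $(q,N)$ \emph{good} if there is a $(q,N)$-tile with a margin $(w,e)$ such that
\[ w\geq K(q)N\qquad\text{and}\qquad e\leq2^{m+2-b(q)}N. \]
The pair $(q_0,1)$ is good, because the tile $\{q_0-1\}$ has margin $(K(q_0),0)$.

\begin{Claim}
If $q\geq q_0$ and $(q,N)$ is good, then $(q+p,KN)$ is good.
\end{Claim}

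We have $e(K+1)\leq e2^b\leq2^{m+2}N$, and so
\[ (N+e)\big(b(K+1)-\lambda\big)\leq N\big(bK+b-\lambda+2^{m+2}b\big)\leq bKN. \]
This is $(*)$. Lemma \ref{step} gives a $(q+p,KN)$-tile with margin $((q-K)N,N+e)$.

Let $q'=q+p$, $b'=b(q')$ and $K'=K(q')$. Since $q'\leq2q$, we have $b'\leq b+m$ and
\[ K(K'+1)\leq2^b2^{b'}\leq\sqrt{q/2}\,\sqrt{q'/2}\leq q. \]
Hence $(q-K)N\geq K'\cdot KN$. Since $e\leq N$ and $K\geq2^{b-1}$, we also have
\[ N+e\leq2N\leq2^{2-b}KN\leq2^{m+2-b'}KN. \]
This proves the claim.

It remains to estimate $N$. The maximality of $p$ gives $2^b>2^{-m}\sqrt{q/2}$. Using $\log_2(1-x)\geq-2x$ for $0\leq x\leq1/2$, and $q+p\leq2q$, we obtain
\[ \log_2K\geq b-\frac{2(\lambda+1)}{2^b}\geq mp-\gamma\sum_{q<j\leq q+p}\frac1{\sqrt j}, \]
where $\gamma$ depends only on $m$.

Let $r\geq q_0$. Starting from $(q_0,1)$, apply the claim for as long as the first coordinate stays at most $r$. The last pair $(q,N)$ satisfies $m(r-q)<mp(q)\leq\log_2r$. Summing the estimates over all steps gives
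\[ \log_2N\geq m(q-q_0)-2\gamma\sqrt r\geq mr-mq_0-\log_2r-2\gamma\sqrt r. \]
By Lemma \ref{tile}, $B_f(r)>N$. This proves the lower bound for $r\geq q_0$, and increasing $c_m$ covers the remaining values of $r$.
\end{proof}

The term $\sqrt r$ comes from the condition $K(K'+1)\leq q$, which keeps the cuts within the margin. We do not know whether it can be removed.

\begin{Question}
Let $f(d)=md$ with $m$ fixed. Is $B_f(r)$ of order $r2^{mr}$?
\end{Question}

\end{document}
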